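# FINITE SAMPLE PROPERTIES OF MULTIPLE IMPUTATION ESTIMATORS: A SHORT PROOF

Claude

*Autonomous unpublished manuscript*

A short proof is given of Kim's exact formulas for the moments of multiple imputation estimators in linear regression, including the bias of Rubin's variance estimator. Imputed values and true values deviate from the respondents' regression fit with proportional second moments. Every term in the formulas can therefore be read off from ordinary least squares on the complete sample. The same comparison proves Kim's extension to general linear estimators, and it does not use normality of the errors.

*AMS subject classifications.* Primary 62D05; secondary 62J99.

*Key words and phrases.* Missing data, prediction error, Rubin's variance estimator.

**1. Introduction.** In multiple imputation [Rubin (1987)], an incomplete data set is filled in several times. Each completed set is analyzed in the usual way, and the spread of the answers is used to correct the variance estimate. Schenker and Welsh (1988) justified this procedure in large samples for the regression model

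$$Y_i=\mathbf x_i'\boldsymbol\beta+e_i,\qquad e_i\overset{\text{i.i.d.}}{\sim}N(0,\sigma^2),\qquad i=1,\dots,n,\tag{1}$$

with fixed and fully observed $\mathbf x_i\in\mathbb R^p$. Kim (2004) then found the exact bias of the variance estimator at every sample size.

Suppose that units $1,\dots,r$ respond. As in Kim (2004), response is ignorable and the set of respondents is held fixed, so that (1) holds given that set. The subscripts $n$, $r$ and $n-r$ on $\mathbf y$, $\mathbf e$ and the design matrix $X$ refer to the whole sample, the respondents and the nonrespondents. We assume that $X_r$ has rank $p$. For $m=r$ and $m=n$, put

$$A_m=(X_m'X_m)^{-1},\qquad \hat{\boldsymbol\beta}_m=A_mX_m'\mathbf y_m,\qquad S_m=\|\mathbf y_m-X_m\hat{\boldsymbol\beta}_m\|^2 .$$

Given $\mathbf y_r$, the following steps are carried out independently for $k=1,\dots,M$, where $M\ge2$.

[M1] Draw $\sigma^{*2}_{(k)}$ from the distribution of $S_r/\chi^2_{r-p}$.

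[M2] Given $\sigma^*_{(k)}$, draw $\boldsymbol\beta^*_{(k)}$ from $N(\hat{\boldsymbol\beta}_r,\sigma^{*2}_{(k)}A_r)$.

[M3] Given both draws, draw $\mathbf e^{**}_{(k)}$ from $N(\mathbf 0,\sigma^{*2}_{(k)}I_{n-r})$. The $k$th completed vector $\mathbf y_{(k)}\in\mathbb R^n$ consists of $\mathbf y_r$ followed by $X_{n-r}\boldsymbol\beta^*_{(k)}+\mathbf e^{**}_{(k)}$.

Let $\hat{\boldsymbol\beta}_{(k)}$ and $S_{(k)}$ be the coefficient vector and the residual sum of squares from regressing $\mathbf y_{(k)}$ on $X_n$. The point estimator and Rubin's variance estimator are

$$\hat{\boldsymbol\beta}_{M,n}=\frac1M\sum_{k=1}^M\hat{\boldsymbol\beta}_{(k)},\qquad \hat V_{M,n}=W_{M,n}+(1+M^{-1})B_{M,n},\tag{2}$$

where the within-imputation and between-imputation variances are

$$W_{M,n}=\frac1M\sum_{k=1}^M\frac{S_{(k)}}{n-p}A_n,\qquad B_{M,n}=\frac1{M-1}\sum_{k=1}^M(\hat{\boldsymbol\beta}_{(k)}-\hat{\boldsymbol\beta}_{M,n})(\hat{\boldsymbol\beta}_{(k)}-\hat{\boldsymbol\beta}_{M,n})'.\tag{3}$$

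Kim obtained the moments of these estimators from the entrywise covariances of the completed data. He reduced the resulting double sums by two applications of the Woodbury inversion formula and a partitioned trace calculation. This is the only earlier proof for a general design that we know. For the mean of a univariate sample, von Hippel (2013) rederived the bias by splitting the completed-data sum of squares into parts and finding their distributions.

Our proof treats the true data as one more way of completing $\mathbf y_r$. For that completion the required moments are standard, and for the imputed completions they differ by one scalar factor. The least squares facts involved are old. Yates (1933) used the fact that inserting fitted values for missing responses leaves the fit unchanged. Chow (1960) related the increase in the residual sum of squares to the prediction errors of the added observations. Kim himself centered the imputed values at the respondents' fit, and he noted the formula for $\operatorname{Var}(\hat{\boldsymbol\beta}_n-\hat{\boldsymbol\beta}_r)$ in discussing congeniality. Agreement between the first two moments of imputed and true values is a condition in the large sample theory of Brownstone (1991). What we add is the use of an exact moment comparison in place of the matrix calculations.

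Section 2 states the comparison and Kim's main theorem. Section 3 treats other ways of drawing the scale parameter, Section 4 treats general linear estimators, and Section 5 is a brief discussion. The proofs are in the appendices.

**2. Finite sample properties.** Write $\mathbf y_{(0)}=\mathbf y_n$ for the true data. Let $\hat{\mathbf y}\in\mathbb R^n$ consist of $\mathbf y_r$ followed by the predictions $X_{n-r}\hat{\boldsymbol\beta}_r$, and define

$$\mathbf d_k=\mathbf y_{(k)}-\hat{\mathbf y},\qquad k=0,1,\dots,M.$$

Each $\mathbf d_k$ vanishes in its first $r$ coordinates. The other coordinates are the true prediction errors when $k=0$ and the imputed ones when $k\ge1$. Expectations are over both the model and the imputation draws.

LEMMA 2.1. *Assume* (1) *and* [M1]–[M3], *with $r>p+2$, and let $\lambda=(r-p)/(r-p-2)$. Given $\mathbf y_r$, the vectors $\mathbf d_1,\dots,\mathbf d_M$ are i.i.d. with mean zero. Also $E(\mathbf d_0)=\mathbf 0$, and*

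$$E(\mathbf d_k\mathbf d_k')=\lambda E(\mathbf d_0\mathbf d_0'),\qquad k=1,\dots,M.\tag{4}$$

Appendix A contains the proof.

By (4), any quadratic form in $\mathbf d_k$ has $\lambda$ times the expectation of the same form in $\mathbf d_0$. Completing the data changes the coefficient vector by a linear function of $\mathbf d_k$, and it changes the residual sum of squares by a quadratic form in $\mathbf d_k$. These observations give the main theorem.

THEOREM 2.1 [Kim (2004), Theorem 2.1]. *With the hypotheses and the constant $\lambda$ of Lemma* 2.1,

$$E(\hat{\boldsymbol\beta}_{M,n})=\boldsymbol\beta,\tag{5}$$

$$\operatorname{Var}(\hat{\boldsymbol\beta}_{M,n})=A_r\sigma^2+M^{-1}\lambda(A_r-A_n)\sigma^2,\tag{6}$$

$$E(W_{M,n})=\Big\{1+(\lambda-1)\frac{n-r}{n-p}\Big\}A_n\sigma^2,\tag{7}$$

$$E(B_{M,n})=\lambda(A_r-A_n)\sigma^2.\tag{8}$$

*Consequently,*

$$E(\hat V_{M,n})-\operatorname{Var}(\hat{\boldsymbol\beta}_{M,n})=(\lambda-1)\Big\{\frac{n-r}{n-p}A_n+(A_r-A_n)\Big\}\sigma^2.\tag{9}$$

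Appendix B contains the proof. Besides Lemma 2.1, it uses only the standard facts that, for $m=r$ and $m=n$,

$$E(\hat{\boldsymbol\beta}_m)=\boldsymbol\beta,\qquad \operatorname{Var}(\hat{\boldsymbol\beta}_m)=A_m\sigma^2,\qquad E(S_m)=(m-p)\sigma^2.\tag{10}$$

**3. A modification.** Appendices A and B use only the first two moments of the errors, and the distribution in [M1] enters only through its mean. The same proofs therefore give the following statement.

COROLLARY 3.1. *Let $r>p$, and let the errors in* (1) *be uncorrelated, with mean zero and variance $\sigma^2$. Replace* [M1] *by any rule that draws the $\sigma^{*2}_{(k)}\ge0$ i.i.d. given $\mathbf y_r$, with $E(\sigma^{*2}_{(k)})<\infty$. Then* (4)–(9) *hold with $\lambda=E(\sigma^{*2}_{(k)})/\sigma^2$.*

If $n>r$, the matrix in braces in (9) is positive definite, since $A_r-A_n$ is nonnegative definite. So Rubin's estimator is unbiased exactly when $\sigma^{*2}_{(k)}$ is unbiased for $\sigma^2$.

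Kim considered the draws $(\nu_0\sigma_0^2+S_r)/\chi^2_{\nu_0+r-p}$. When $\nu_0+r-p>2$, these have

$$\lambda\sigma^2=\frac{\nu_0\sigma_0^2+(r-p)\sigma^2}{\nu_0+r-p-2},$$

and (9) becomes his equation (23). His choice $\nu_0=2$, $\sigma_0^2=0$ gives $\lambda=1$ and removes the bias.

**4. Extensions.** Now let the complete sample analysis use $\hat\theta_n=\boldsymbol\alpha'\mathbf y_n$ and $\hat V_n=\mathbf y_n'\Omega\mathbf y_n$, where $\boldsymbol\alpha$ and $\Omega$ are fixed and $\Omega$ is taken symmetric. Define $\hat\theta_{M,n}$, $W_{M,n}$, $B_{M,n}$ and $\hat V_{M,n}$ as in (2) and (3), with $\boldsymbol\alpha'\mathbf y_{(k)}$ in place of $\hat{\boldsymbol\beta}_{(k)}$ and $\mathbf y_{(k)}'\Omega\mathbf y_{(k)}$ in place of $S_{(k)}A_n/(n-p)$.

By Lemma 2.1 and the law of large numbers, $\hat\theta_{M,n}$ tends to $\hat\theta_{\infty,n}=\boldsymbol\alpha'\hat{\mathbf y}$ as $M\to\infty$. Kim uses the congeniality condition of Meng (1994) in the form

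$$\operatorname{Var}(\hat\theta_{\infty,n})=\operatorname{Var}(\hat\theta_n)+\operatorname{Var}(\hat\theta_{\infty,n}-\hat\theta_n).\tag{11}$$

Put $h_{ij}=\mathbf x_i'A_r\mathbf x_j$ and

$$a=\sum_{j>r}\alpha_j^2+\sum_{i,j>r}\alpha_i\alpha_jh_{ij},\qquad \omega=\sum_{j>r}\Omega_{jj}+\sum_{i,j>r}\Omega_{ij}h_{ij}.$$

THEOREM 4.1 [Kim (2004), Theorem 4.1]. *Add to the hypotheses of Lemma* 2.1 *the conditions* (11) *and $E(\hat V_n)=\operatorname{Var}(\hat\theta_n)$. Then $E(\hat\theta_{M,n})=E(\hat\theta_n)$,*

$$\operatorname{Var}(\hat\theta_{M,n})=\Big\{\sum_{i\le r}\alpha_i^2+2\sum_{i\le r}\sum_{j>r}\alpha_i\alpha_jh_{ij}+\sum_{i,j>r}\alpha_i\alpha_jh_{ij}+M^{-1}\lambda a\Big\}\sigma^2\tag{12}$$

*and*

$$E(\hat V_{M,n})-\operatorname{Var}(\hat\theta_{M,n})=2\sum_{i=1}^n\sum_{j>r}\Omega_{ij}h_{ij}\sigma^2+(\lambda-1)(\omega+a)\sigma^2.\tag{13}$$

Appendix C contains the proof. Equation (13) is Kim's (30), with the terms grouped as in his (31).

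Kim showed that the double sum in (13) vanishes when $\Omega$ is proportional to $I_n-X_nA_nX_n'$. In fact it vanishes whenever $\Omega$ is nonnegative definite and $\hat V_n$ is unbiased for every $\boldsymbol\beta$. In that case

$$E(\hat V_n)=\boldsymbol\beta'X_n'\Omega X_n\boldsymbol\beta+\sigma^2\operatorname{trace}\Omega$$

cannot depend on $\boldsymbol\beta$. Hence $X_n'\Omega X_n=0$, and so $\Omega X_n=0$. This gives $\sum_i\Omega_{ij}h_{ij}=(\sum_i\Omega_{ij}\mathbf x_i)'A_r\mathbf x_j=0$ for each $j$.

**5. Discussion.** The proof explains the form of the bias (9). Restoring the true missing values would add $(n-r)\sigma^2$ to the expected residual sum of squares, and it would move the coefficient vector by an amount with covariance $(A_r-A_n)\sigma^2$. Imputation inflates both quantities by the factor $\lambda$, and the two excesses produce the two terms of (9).

The calculations in Kim's Appendix B amount to evaluating these two quantities by multiplying out the covariance matrix of the prediction errors. The proof of Theorem 2.1 below never multiplies out or inverts that matrix. It needs only the fact that the true and the imputed errors share it up to a scalar.

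## APPENDIX A

PROOF OF LEMMA 2.1. The last $n-r$ coordinates of $\mathbf d_0$ and of $\mathbf d_k$, $k\ge1$, are respectively

$$\mathbf e_{n-r}-X_{n-r}(\hat{\boldsymbol\beta}_r-\boldsymbol\beta)\qquad\text{and}\qquad \mathbf e^{**}_{(k)}+X_{n-r}(\boldsymbol\beta^*_{(k)}-\hat{\boldsymbol\beta}_r).$$

The two terms of the first vector are centered and uncorrelated, so its covariance is $\sigma^2G$, where

$$G=I_{n-r}+X_{n-r}A_rX_{n-r}'.\tag{A.1}$$

Given $(\mathbf y_r,\sigma^*_{(k)})$, steps [M2] and [M3] show in the same way that the second vector has mean zero and covariance $\sigma^{*2}_{(k)}G$. Since $E(1/\chi^2_\nu)=1/(\nu-2)$ for $\nu>2$, we have $E(\sigma^{*2}_{(k)})=E(S_r)/(r-p-2)=\lambda\sigma^2$. This proves (4). The repetitions are i.i.d. given $\mathbf y_r$ by construction. □

## APPENDIX B

PROOF OF THEOREM 2.1. Let $L=A_nX_n'$, and let $Q=I_n-X_nL$ be the residual projection. The vector $\mathbf u=\hat{\mathbf y}-X_n\hat{\boldsymbol\beta}_r$ consists of the respondents' residuals followed by zeros. The respondents' normal equations give $X_n'\mathbf u=\mathbf 0$, so $L\hat{\mathbf y}=\hat{\boldsymbol\beta}_r$ and $Q\hat{\mathbf y}=\mathbf u$. Also $\|\mathbf u\|^2=S_r$, and $\mathbf u'\mathbf d_k=0$ because the two vectors have disjoint supports. Regressing $\mathbf y_{(k)}=\hat{\mathbf y}+\mathbf d_k$ on $X_n$ therefore gives

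$$\hat{\boldsymbol\beta}_{(k)}=\hat{\boldsymbol\beta}_r+L\mathbf d_k,\qquad S_{(k)}=S_r+\mathbf d_k'Q\mathbf d_k,\qquad k=0,1,\dots,M.\tag{B.1}$$

For $k=0$ the left sides are $\hat{\boldsymbol\beta}_n$ and $S_n$, and $\operatorname{Cov}(\hat{\boldsymbol\beta}_n,\hat{\boldsymbol\beta}_r)=A_nX_r'X_rA_r\sigma^2=A_n\sigma^2$. So, for $k\ge1$, (4) and (10) give

$$\operatorname{Var}(L\mathbf d_k)=\lambda\operatorname{Var}(\hat{\boldsymbol\beta}_n-\hat{\boldsymbol\beta}_r)=\lambda(A_r-A_n)\sigma^2,\tag{B.2}$$

$$E(\mathbf d_k'Q\mathbf d_k)=\lambda E(S_n-S_r)=\lambda(n-r)\sigma^2.\tag{B.3}$$

By Lemma 2.1, the vectors $L\mathbf d_1,\dots,L\mathbf d_M$ are centered, and they are uncorrelated with one another and with $\hat{\boldsymbol\beta}_r$. By (B.1), $\hat{\boldsymbol\beta}_{M,n}$ is $\hat{\boldsymbol\beta}_r$ plus their average, and $B_{M,n}$ is their sample covariance matrix. Thus (5), (6) and (8) follow from (B.2).

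By (B.1) and (B.3), $E(S_{(k)})=\{(r-p)+\lambda(n-r)\}\sigma^2$, which gives (7). Substituting (6)–(8) in (2) gives (9). □

## APPENDIX C

PROOF OF THEOREM 4.1. We have $E(\hat{\mathbf y})=X_n\boldsymbol\beta$ and $\operatorname{Cov}(\hat{\mathbf y},\hat{\boldsymbol\beta}_r)=X_nA_r\sigma^2$, and $\hat{\mathbf y}$ is uncorrelated with $\mathbf y_{n-r}$. For $j>r$ we have $\hat y_j=\mathbf x_j'\hat{\boldsymbol\beta}_r$ and $d_{0j}=Y_j-\hat y_j$. Hence, for every $i$ and every $j>r$,

$$\operatorname{Cov}(\hat y_i,\hat y_j)=h_{ij}\sigma^2,\qquad E(\hat y_id_{0j})=-h_{ij}\sigma^2.\tag{C.1}$$

By (A.1), $\operatorname{Var}(\boldsymbol\alpha'\mathbf d_0)=a\sigma^2$ and $E(\mathbf d_0'\Omega\mathbf d_0)=\omega\sigma^2$.

Since $\boldsymbol\alpha'\mathbf y_{(k)}=\boldsymbol\alpha'\hat{\mathbf y}+\boldsymbol\alpha'\mathbf d_k$, the averaging argument of Appendix B gives $E(\hat\theta_{M,n})=\boldsymbol\alpha'X_n\boldsymbol\beta=E(\hat\theta_n)$ and

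$$\operatorname{Var}(\hat\theta_{M,n})=\operatorname{Var}(\boldsymbol\alpha'\hat{\mathbf y})+M^{-1}\lambda a\sigma^2,\qquad E(B_{M,n})=\lambda a\sigma^2.\tag{C.2}$$

Evaluating $\operatorname{Var}(\boldsymbol\alpha'\hat{\mathbf y})$ from $\operatorname{Var}(\mathbf y_r)=\sigma^2I_r$ and (C.1) gives (12).

The two added hypotheses give $\operatorname{Var}(\boldsymbol\alpha'\hat{\mathbf y})=E(\hat V_n)+a\sigma^2$. So, by (C.2),

$$E(\hat V_{M,n})-\operatorname{Var}(\hat\theta_{M,n})=E(W_{M,n})-E(\hat V_n)+(\lambda-1)a\sigma^2.$$

Finally, expand $(\hat{\mathbf y}+\mathbf d_k)'\Omega(\hat{\mathbf y}+\mathbf d_k)$ for $k=1$ and for $k=0$, and subtract. For $k=1$ the cross term has mean zero, because $E(\mathbf d_1\mid\mathbf y_r)=\mathbf 0$. By (4) and (C.1),

$$E(W_{M,n})-E(\hat V_n)=(\lambda-1)\omega\sigma^2-2E(\hat{\mathbf y}'\Omega\mathbf d_0)=(\lambda-1)\omega\sigma^2+2\sum_{i=1}^n\sum_{j>r}\Omega_{ij}h_{ij}\sigma^2.$$

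This proves (13). □
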